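# Third order hydrodynamics of a CFT plasma at finite coupling from homogeneous expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading finite 't Hooft coupling correction to the third order term in the boost invariant expansion of $\mathcal N=4$ supersymmetric Yang-Mills plasma. More generally, we find this correction for all three third order coefficients that govern homogeneous anisotropic flows. The results are in closed form and hold for a large class of strongly coupled conformal gauge theories.

## 1. Introduction and summary

The energy density of a conformal plasma in boost invariant flow [1] obeys

$$
\partial_\tau\epsilon=-\frac{4\epsilon}{3\tau}+\frac\Phi\tau\,,\qquad
\Phi=\frac{4\eta}{3\tau}\left[1+\frac{2\alpha_2}{3\pi w}+\frac{4\alpha_3}{9\pi^2w^2}+\cdots\right],\qquad w=\tau T\,,
\tag{1.1}
$$

where $T$ is the equilibrium temperature at energy density $\epsilon$. Second order hydrodynamics [2,3] gives $\alpha_2=\pi T(\tau_\Pi-\lambda_1/\eta)$. The number $\alpha_3$ is a combination of third order coefficients.

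For planar $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory, set $\gamma=\frac18\zeta(3)\lambda^{-3/2}$ and $\ell=\ln2$. To first order in $\gamma$ it is known that [4–7]

$$
\begin{gathered}
\epsilon=\tfrac38\pi^2N_c^2T^4(1+15\gamma),\qquad \frac\eta s=\frac{1+120\gamma}{4\pi},\\
\tau_\Pi T=\frac{2-\ell}{2\pi}+\frac{375\gamma}{4\pi},\qquad \frac{\lambda_1T}{\eta}=\frac{1+215\gamma}{2\pi}.
\end{gathered}
\tag{1.2}
$$

The last formula is the result of Buchel and Paulos [7]. The remaining second order coefficients are also known at $O(\gamma)$ [6,8,9].

At third order, $\alpha_3$ was found at infinite coupling in [10]. Its coupling correction was left open in [11], and the finite coupling analysis of SYM Bjorken flow in [12] stops at second order. High orders have been computed numerically in Gauss-Bonnet gravity [13], which is a different theory. To our knowledge the string theory correction to $\alpha_3$ has not been obtained.

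We find

$$
\boxed{\ \alpha_3=\frac{15-2\pi^2-45\ell+24\ell^2}{48}-\left(\frac{9115}{96}+235\,\ell\right)\gamma\ }
\tag{1.3}
$$

This follows from a more general result. Any diagonal Bianchi I metric is Weyl equivalent to $-dt^2+\sum_ie^{2b_i(t)}dx_i^2$ with $\sum_i b_i=0$. Put $\Sigma=\mathrm{diag}(\dot b_i)$, and let $\langle\cdot\rangle$ denote the traceless part. By permutation symmetry, the viscous stress of a homogeneous plasma at rest in this metric is, through third order,

$$
\Pi=-2\eta\left[\Sigma+\frac{A_2\dot\Sigma-A_{11}\langle\Sigma^2\rangle}{\pi T}+\frac{A_3\ddot\Sigma-A_{12}\langle\Sigma\dot\Sigma\rangle+\frac16A_{111}\,\Sigma\,\mathrm{tr}\,\Sigma^2}{(\pi T)^2}\right].
\tag{1.4}
$$

We obtain

$$
A_2=\frac{\ell-1}2-\frac{665}4\gamma,\qquad A_{11}=360\gamma,
\tag{1.5}
$$

$$
\boxed{\begin{aligned}
A_3&=\frac{\ell^2}4-\frac\ell2-\frac{\pi^2}{48}+\left(\frac{2885}{12}-\frac{665}4\ell\right)\gamma,\\
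A_{12}&=(180\,\ell-795)\,\gamma,\\
A_{111}&=\frac{5+\ell}4+\left(30\,\ell-\frac{5705}8\right)\gamma .
\end{aligned}}
\tag{1.6}
$$

Eq. (1.5) reproduces known results, and the $O(\gamma)$ terms in (1.6) are new. By [14], the same five dimensional action governs the hydrodynamics of every gauge theory dual to type IIB string theory on $AdS_5$ times a Sasaki-Einstein manifold. Eqs. (1.3) and (1.6) therefore hold throughout this class, with $\gamma=\zeta(3)\alpha'^3/8L^6$. We do not determine the third order coefficients that require spatial gradients or vorticity.

The computation is short enough to do by hand. The main step, in Sec. 2, replaces the Weyl$^4$ term by an equivalent Lagrangian that has only first derivatives through cubic order in the anisotropy. Its quartic part is needed only at the horizon. We build on several existing ideas: field redefinitions in higher derivative gravity [15], radial flow equations and horizon currents [16,17], and driving a plasma with the boundary metric [18]. Secs. 3 and 4 derive the results, and Sec. 5 gives independent checks. Throughout, we work to first order in $\gamma$ and order by order in gradients.

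## 2. Holographic dual to a homogeneous plasma expansion

The action is [4,9,14]

$$
\mathcal S=\mathcal C\int d^5x\sqrt{-g}\,(R+12+\gamma W),\qquad \mathcal C=\frac{N_c^2}{8\pi^2},
$$

$$
W=C^{hmnk}C_{pmnq}C_h{}^{rsp}C^q{}_{rsk}+\tfrac12C^{hkmn}C_{pqmn}C_h{}^{rsp}C^q{}_{rsk}.
\tag{2.1}
$$

Axisymmetric flows, $b_i=(b,b,-2b)$, distinguish all the terms in (1.4). We therefore take

$$
ds^2=g_{ab}dx^adx^b+e^{2\rho}\left[e^{2B}(dx_1^2+dx_2^2)+e^{-4B}dx_3^2\right],
\tag{2.2}
$$

where $g_{ab}$, $\rho$ and $B$ depend on the two coordinates $x^a$. Define

$$
m=1-(\nabla\rho)^2,\quad Y=\nabla\rho\cdot\nabla B,\quad Z=(\nabla B)^2,\quad \mu=m+Z,\quad z=\tfrac12(Y+Z).
$$

Let $E_{ab}$ be the traceless part of $-\nabla_a\nabla_bB-2\nabla_{(a}\rho\nabla_{b)}B+\nabla_aB\nabla_bB$, and put

$$
e^2=\tfrac12E_{ab}E^{ab},\qquad P=E^{ab}\nabla_a\rho\nabla_bB,\qquad Q=E^{ab}\nabla_aB\nabla_bB .
$$

Note that $E^a{}_cE^c{}_b=e^2\delta^a_b$. We write $D\cdot V=e^{-3\rho}\nabla_a(e^{3\rho}V^a)$.

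At $\gamma=0$ the Einstein equations give $D\cdot\nabla\rho=4$, $D\cdot\nabla B=0$ and

$$
\begin{aligned}
\nabla_a\nabla_b\rho&=(1+m+Z)g_{ab}-\nabla_a\rho\nabla_b\rho-2\nabla_aB\nabla_bB,\\
\nabla_a\nabla_bB&=-E_{ab}-z\,g_{ab}-2\nabla_{(a}\rho\nabla_{b)}B+\nabla_aB\nabla_bB .
\end{aligned}
\tag{2.3}
$$

### 2.1 $W$ on the Einstein solution

Suppose first that the Weyl tensor is diagonal in an orthonormal frame, with sectional values $K_{AB}=C_{ABAB}$. Carrying out the contractions in (2.1) gives

$$
\begin{aligned}
W&=2\sum_{A\ne B}K_{AB}^2(K^2)_{AB}+\sum_A\big((K^2)_{AA}\big)^2-\sum_{A\neq B}K_{AB}^4\\
&=2\sum_{A<B<C}(K_{AB}K_{BC}+K_{BC}K_{CA}+K_{CA}K_{AB})^2 .
\end{aligned}
\tag{2.4}
$$

For an Einstein metric (2.2), label by $\pm$ the eigendirections of $E$. Then

$$
\begin{gathered}
K_{+-}=3\mu,\qquad K_{12}=\mu-4z,\qquad K_{13}=K_{23}=\mu+2z,\\
K_{\pm1}=K_{\pm2}=-\mu+z\pm e,\qquad K_{\pm3}=-\mu-2z\mp2e .
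\end{gathered}
$$

The ten brackets in (2.4) are listed in Appendix A. Summing their squares,

$$
\mathcal L\equiv\frac W{36}=5\mu^4+4\mu^2(3z^2+e^2)+8\mu z(e^2-z^2)+2(3z^2+e^2)^2 .
\tag{2.5}
$$

Both sides are polynomials in the components of $E$. Hence (2.5) also holds in Lorentzian signature, whether or not $E$ can be diagonalized.

### 2.2 An equivalent Lagrangian

Let

$$
V=\left(2m^2+\tfrac43mY\right)E\cdot\nabla B-10m^2Z\,\nabla\rho+\left(3m^2Y-\tfrac{14}3mY^2+\tfrac73m^2Z\right)\nabla B .
$$

Appendix A shows that, on the Einstein equations, $\mathcal L+D\cdot V=\tilde{\mathcal L}+O(B^5)$, where

$$
\tilde{\mathcal L}=5m^4+(60m^2-80m^3)Z+\mathcal L_3+\mathcal L_4,\qquad \mathcal L_3=40mY^3-60m^2YZ,
\tag{2.6}
$$

$$
\begin{aligned}
\mathcal L_4={}&\left(40m-\tfrac{50}3m^2\right)Z^2-\tfrac{218}3mY^2Z-\tfrac{26}3mZP+\tfrac{56}3mYQ\\
&+12mZe^2+3Y^2e^2+2e^4+\tfrac98Y^4 .
\end{aligned}
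\tag{2.7}
$$

We may replace $\mathcal L$ by $\tilde{\mathcal L}$ for three reasons.

- At first order in $\gamma$, terms proportional to the Einstein equations are removed by a local field redefinition. This redefinition is polynomial in covariant derivatives of $\rho$ and $B$, so it preserves regularity at the future horizon.
- Near the boundary $r=e^\rho\to\infty$, the quantities $m,Y,Z,E$ are $O(r^{-2})$, with coefficients containing two derivatives of $b$. The vector $V$ is cubic in them and has no flux through the boundary. The redefinition is at least quadratic in them. It can thus shift the $r^{-4}$ data only by local four-derivative terms, which are beyond third order.
- Every factor of $B$ is differentiated and so carries at least one gradient. Terms of order $B^5$ therefore affect the stress tensor only at fourth order.

## 3. Equations of motion and solutions

We choose the gauge

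$$
g_{ab}dx^adx^b=N(2\,dt\,dr-U\,dt^2),\qquad e^\rho=r,
$$

with $N\to1$ and $B\to b(t)$ at the boundary. Then $m=1-U/(Nr^2)$. Define the mass function $M=r^4m$ and $F=-6Z+36\gamma\tilde{\mathcal L}$. Dots and primes denote $\partial_t$ and $\partial_r$.

The equation for $B$ is a conservation law, $\partial_rj^r+\partial_tj^t=0$. The current $j^a$ is $-\frac1{12}$ times the variation of $\int Nr^3F$ with respect to $\partial_aB$:

$$
j^r=h(\dot B+UB')+k^r,\qquad j^t=hB'+k^t,\qquad h=r^3\left[1-\gamma(360m^2-480m^3)\right].
\tag{3.1}
$$

Here $k^a$ comes from $\mathcal L_3$ and $\mathcal L_4$.

We need the metric only to quadratic order in $b$, where $\mathcal L_4$ can be omitted. For $F=F(m,Y,Z)$, varying $g_{ab}$ before fixing the gauge gives

$$
\begin{gathered}
\dot M=\frac{4\dot Bj^r}{N},\qquad M'=\frac{r^3}3(YF_Y+2ZF_Z-F)+\frac{4B'j^r}N,\\
\frac{N'}N=\frac13\left(\frac{F_m}r-F_YB'-rF_ZB'^2\right).
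\end{gathered}
\tag{3.2}
$$

Let $M_\infty$ and $j$ be the coefficients of $r^0$ in $M$ and $j^r$ at large $r$. Holographic renormalization [19] gives, up to local four-derivative terms,

$$
\epsilon=3\,\mathcal CM_\infty,\qquad \Pi^1{}_1=-2\,\mathcal Cj .
\tag{3.3}
$$

By the falloffs in Sec. 2.2, the $O(\gamma)$ terms do not change this dictionary. The equation $\dot M_\infty=4\dot bj$ is boundary energy conservation.

We define $r_H(t)$ by $U=0$, so that $m=1$ there, and require all fields to be regular at $r_H$. Comparing (3.3) with (1.4), we must compute

$$
j=\frac\eta{\mathcal C}\left[\dot b+\frac{A_2\ddot b+A_{11}\dot b^2}{\pi T}+\frac{A_3\dddot b+A_{12}\dot b\ddot b+A_{111}\dot b^3}{(\pi T)^2}\right].
\tag{3.4}
$$

### 3.1 The background

Set $r_H=1$ and $y=r^{-2}$. For constant $B$, (3.2) gives $M=1-5\gamma+5\gamma y^6$ and $N=1-20\gamma y^6$. Writing $h=h_H\hat h$, with $h_H$ the horizon value,

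$$
\begin{aligned}
U&=\frac{1-y^2}{y}(1+\gamma u), & u&=5y^2+5y^4-15y^6,\\
\hat h&=r^3(1+\gamma g), & g&=-120-360y^4+480y^6 .
\end{aligned}
\tag{3.5}
$$

Restoring $r_H$ and using $4\pi T=U'(r_H)$,

$$
\pi T=(1-5\gamma)r_H,\qquad M_\infty=(1-5\gamma)r_H^4,\qquad h_H=(1+120\gamma)r_H^3 .
\tag{3.6}
$$

This reproduces the equation of state in (1.2), with $s=4\pi\mathcal Cr_H^3$.

### 3.2 Terms linear in $b$

Take $B\propto e^{\nu t}$ and define $\chi=j^r/(\nu h_HB)$. Current conservation becomes a flow equation of the type used in [16]:

$$
\chi'=\frac\nu U\left(\hat h-\frac{\chi^2}{\hat h}\right),\qquad \chi(1)=1 .
\tag{3.7}
$$

Its solution is $\chi=1+\nu\chi_1+\nu^2\chi_2+\cdots$, with

$$
\chi_1=\int_1^r\left(\hat h-\hat h^{-1}\right)\frac{dr}U,\qquad \chi_2=-2\int_1^r\frac{\chi_1\,dr}{\hat hU}.
\tag{3.8}
$$

At first order in gradients,

$$
B=b+\dot bB_1,\qquad B_1'=\frac{\hat h^{-1}-1}U,\qquad B_1=\frac1r+O(r^{-4}).
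\tag{3.9}
$$

Since $B_1$ has no $r^{-2}$ term, $j=h_H(\dot b+a_2\ddot b+a_3\dddot b)$, where $a_2$ is the $r^0$ coefficient of $\chi_1$ and $a_3=\chi_2(\infty)$. Thus $\eta=\mathcal Ch_H$, which gives $\eta/s$ as in (1.2).

The integrals are evaluated in Appendix B. With $J=\pi^2/24-\ell^2/2$,

$$
a_2=\frac{\ell-1}2+\gamma\left(\frac52\ell-\frac{675}4\right),\qquad
a_3=-\frac{\ell+J}2+\gamma\left(\frac{2885}{12}-\frac{685}4\ell-5J\right).
\tag{3.10}
$$

By (3.6), $A_2=(1-5\gamma)a_2$ and $A_3=(1-10\gamma)a_3$. These are the values in (1.5) and (1.6).

For later use, define $\beta=B_1(1)$ and $\beta_r=B_1'(1)$. From (3.5), (3.8) and (3.9),

$$
\beta_r=-\frac{\hat h'(1)}{U'(1)}=-\frac{\frac34-720\gamma}{1-5\gamma},\qquad
\left[\int_1^r\hat hB_1'\,dr\right]_{r^0}=\beta-a_2 .
\tag{3.11}
$$

The value of $\beta$ will not be needed.

### 3.3 Terms quadratic in $b$

Apart from $\mathcal L_3$, the Lagrangian is even in $B$ to the order we need. Terms quadratic in $b$ therefore come only from $\mathcal L_3$, evaluated on the uncorrected brane. Its current is

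$$
\begin{aligned}
k^r&=-3\gamma\left[r^2U\,\partial_Y\mathcal L_3+2r^3(\dot B+UB')\,\partial_Z\mathcal L_3\right],\\
k^t&=-3\gamma\left[r^2\partial_Y\mathcal L_3+2r^3B'\partial_Z\mathcal L_3\right].
\end{aligned}
$$

At the horizon, $k^r=360\gamma\dot B^2$.

On the first order solution, $m=y^2$, $Y=y^2\dot b$ and $UZ=(y^3-1)\dot b^2$. Hence

$$
k^r=-180\gamma\dot b^2(y^3+2y^4-5y^6),\qquad Uk^t=k^r-360\gamma\dot b^2y^3r^{-3}.
$$

At second order in gradients, the $\dot b^2$ part of $j^r$ is independent of $r$. It equals its horizon value, so $A_{11}=360\gamma$. The induced change of $B$ satisfies

$$
r^3U\,\delta B'=360\gamma\dot b^2-k^r .
$$

At third order we integrate the conservation law outward from the horizon. There $\dot B=\dot b+\beta\ddot b$ and $\delta B=-\int_1^\infty\delta B'dr$, so

$$
\delta j=720\gamma\beta\,\dot b\ddot b-\partial_t\int_1^\infty\left[(r^3+1)\delta B'+k^t\right]dr .
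\tag{3.12}
$$

The integrand is

$$
\frac{180\gamma\dot b^2}U\left[2(1-r^{-3})+r^{-3}(4-y^3+2y^4-5y^6)\right].
$$

The first term integrates to $360\gamma\beta\dot b^2$, and its time derivative cancels the first term of (3.12). For the second we use $|dr/(r^3U)|=y\,dy/[2(1-y^2)]$ and (B.2):

$$
A_{12}=-180\gamma\int_0^1\frac{y\,(4-y^3+2y^4-5y^6)}{1-y^2}\,dy=-180\gamma\left(\frac{53}{12}-\ell\right).
\tag{3.13}
$$

This is the value in (1.6).

### 3.4 The term cubic in $b$

This term involves the backreaction on the metric. We will need it only through $r_H$.

**Position of the horizon.** Differentiate $M(r_H,t)=r_H^4$ and use (3.2). This gives $(4r_H^3-M')\dot r_H=4\dot Bj^r/N$ at $r_H$.

To quadratic order in $b$ we may insert the background values $M'=-60\gamma r_H^3$ and $N=1-20\gamma$. The horizon and boundary equations are then

$$
\frac d{dt}\left[(1-5\gamma)r_H^4\right]=4h_H\left(\dot b^2+\frac{2\beta\,\dot b\ddot b}{r_H}\right),\qquad
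\dot M_\infty=4h_H\left(\dot b^2+\frac{a_2\,\dot b\ddot b}{r_H}\right).
\tag{3.14}
$$

The difference $M_\infty-(1-5\gamma)r_H^4$ is local in the gradient expansion and starts with a multiple of $r_H^2\dot b^2$. Subtracting the two equations shows that it equals $2h_H(a_2-2\beta)\dot b^2/r_H$.

Define $r_0$ by $M_\infty=(1-5\gamma)r_0^4$, so that $\pi T=(1-5\gamma)r_0$. Then

$$
\dot r_H=(1+125\gamma)\dot b^2,\qquad
r_H^3=r_0^3\left[1-\frac32(1+125\gamma)(a_2-2\beta)\frac{\dot b^2}{r_0^2}\right].
\tag{3.15}
$$

**Integrating the current.** To isolate $\dot b^3$, set $\ddot b=0$ and keep terms odd in $b$. Conservation gives

$$
j^r(r)=\left[j^r-\dot r_Hj^t\right]_{r_H}-\frac d{dt}\int_{r_H}^rj^t\,dr .
\tag{3.16}
$$

Because $\dot r_H$ is of second order, the first order solution suffices in every term containing it. Restoring dimensions in (3.9) and (3.11),

$$
\begin{gathered}
\dot B\big|_{r_H}=\dot b-(\beta+\beta_r)\frac{\dot b\,\dot r_H}{r_H^2},\qquad j^t\big|_{r_H}=\frac{h_H\beta_r\dot b}{r_H^2},\\
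\left[\int_{r_H}^r j^tdr\right]_{r^0}=\frac{h_H(\beta-a_2)\dot b}{r_H}.
\end{gathered}
$$

Since $m=1$ at $r_H$, the formula $h_H=(1+120\gamma)r_H^3$ is unaffected by the backreaction. Therefore

$$
j=h_H\dot b\left[1+(2a_2-3\beta-2\beta_r)\frac{\dot r_H}{r_H^2}\right]+k_4,
$$

where $k_4$ is the radial current of $\mathcal L_4$ at the horizon. On substituting (3.15), $\beta$ cancels:

$$
j=(1+120\gamma)r_0^3\,\dot b\left[1+(1+125\gamma)\left(\frac{a_2}2-2\beta_r\right)\frac{\dot b^2}{r_0^2}\right]+k_4 .
\tag{3.17}
$$

**The quartic vertex.** The current $k_4$ is already of order $\gamma\dot b^3$. We may evaluate it on the uncorrected static brane, with $r_H=\dot b=1$ and $B=t+\int p\,dr$.

Put $A=-(r^2p)'/r^2$. At linear order in $B$, the components of $E$ along the null vectors $\partial_r$ and $\partial_t+\frac U2\partial_r$ are $A$ and $\bar A=2r^{-3}+\frac14U^2A$, respectively. For arbitrary $p(r)$,

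$$
\begin{gathered}
Y=\frac{1+Up}r,\qquad Z=2p+Up^2,\qquad e^2=A\bar A,\\
P=\frac{\bar Ap}r+\frac{AU(2+Up)}{4r},\qquad Q=\bar Ap^2+\frac{A(2+Up)^2}4 .
\end{gathered}
$$

Varying $\int r^3\mathcal L_4\,dr$ with respect to $p$ gives

$$
k_4=-3\gamma\,\mathcal E[\mathcal L_4],\qquad \mathcal E[f]\equiv\left[\partial_pf+(r\,\partial_Af)'\right]_{r=1},
$$

where $p$ and $A$ are treated as independent in the partial derivatives.

The solution (3.9) is $r^2p=-1+(1+r+r^2+r^3)^{-1}$, on which $m=Y=r^{-4}$. At $r=1$ it has $U'=4$ and

$$
\begin{gathered}
p=-\tfrac34,\qquad A=\tfrac38,\qquad A'=-\tfrac{11}8,\qquad Z=P=-\tfrac32,\\
Z'=\tfrac92,\qquad e^2=\tfrac34,\qquad (e^2)'=-5 .
\end{gathered}
$$

This gives

| $f$ | $m^kZ^2$ | $mY^2Z$ | $mZP$ | $mYQ$ | $mZe^2$ | $Y^2e^2$ | $e^4$ | $Y^4$ |
|---|---|---|---|---|---|---|---|---|
| $\mathcal E[f]$ | $-6$ | $2$ | $-9$ | $-13$ | $57/2$ | $-20$ | $-26$ | $0$ |

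From (2.7),

$$
\mathcal E[\mathcal L_4]=-140-\tfrac{436}3+78-\tfrac{728}3+342-60-52=-220,
$$

so $k_4=660\gamma\,r_0\dot b^3$. Converting (3.17) from $r_0$ to $\pi T$ and using (3.11),

$$
A_{111}=(1+120\gamma)\left(\frac{A_2}2+\frac32-1440\gamma\right)+660\gamma=\frac{5+\ell}4+\left(30\ell-\frac{5705}8\right)\gamma .
\tag{3.18}
$$

This completes the derivation of (1.6).

## 4. $\alpha_3$ for the Bjorken flow of $\mathcal N=4$ SYM plasma

Multiplying the Milne metric by $\tau^{-2/3}$ brings it to the form used above, with

$$
t=\tfrac32\tau^{2/3},\qquad b=-\tfrac12\ln t+\text{const}.
$$

The Weyl anomaly enters only at fourth order. The temperature in the new frame is $\tau^{1/3}T$, and its product with $t$ is $3w/2$.

Insert $\dot b=-1/(2t)$ in (3.4) and compare with (1.1):

$$
\alpha_2=-A_2-\frac{A_{11}}2=\frac{1-\ell}2-\frac{55}4\gamma,\qquad
\alpha_3=2A_3+\frac{A_{12}}2+\frac{A_{111}}4 .
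\tag{4.1}
$$

With (1.6), the second formula gives (1.3).

Let $c_0=15-2\pi^2-45\ell+24\ell^2$. The evolution equation for $w$ becomes

$$
\begin{aligned}
\frac{d\ln w}{d\ln\tau}={}&\frac23+\frac{1+120\gamma}{9\pi w}+\frac{1-\ell+(\frac{185}2-120\ell)\gamma}{27\pi^2w^2}\\
&+\frac{(1+120\gamma)c_0-(\frac{9115}2+11280\,\ell)\gamma}{972\pi^3w^3}+O(w^{-4}).
\end{aligned}
\tag{4.2}
$$

To integrate it, put $\xi=1+120\gamma$ and $x=2/(3\pi\Lambda\tau^{2/3})$, where $T\to\Lambda\tau^{-1/3}$ at late times. Then

$$
\epsilon=\frac{3\pi^2N_c^2(1+15\gamma)\Lambda^4}{8\,\tau^{4/3}}\left[1-\xi x+\epsilon_2x^2+\epsilon_3x^3+O(x^4)\right],
\tag{4.3}
$$

with

$$
\epsilon_2=\frac{3\xi^2}8-\frac{\xi\alpha_2}2=\frac{1+2\ell+(535+240\ell)\gamma}8,
$$

$$
\begin{aligned}
\epsilon_3&=-\frac{\xi^3}{16}+\frac{7\xi^2\alpha_2}{24}-\frac{\xi\alpha_3}3\\
&=\frac{2\pi^2-3+24\ell-24\ell^2+(3980+240\pi^2+11640\ell-2880\ell^2)\gamma}{144}.
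\end{aligned}
$$

The combination of third order coefficients that [11] extracted from Bjorken flow, displayed in Eq. (2.24) of [12], equals $16\eta\alpha_3/(27\pi^2T^2)$. Its corrected value is

$$
\frac{N_c^2T}{648\pi}\left[(1+135\gamma)c_0-\left(\frac{9115}2+11280\,\ell\right)\gamma\right].
\tag{4.4}
$$

The relative corrections to the three viscous terms in (4.2) are approximately $120\gamma$, $30\gamma$ and $627\gamma$. The third order term is thus about five times more sensitive to the coupling than $\eta/s$. Its correction is $94\lambda^{-3/2}$ times the leading value, so first order perturbation theory for this term requires $\lambda\gg20$.

## 5. Independent checks

**Second order.** In the conventions of [2],

$$
A_2=-\pi T\left(\tau_\Pi-\frac\kappa{2\eta}\right),\qquad A_{11}=\frac{\pi T(2\lambda_1-\kappa)}\eta .
$$

Inserting (1.2) and $\kappa=\frac18N_c^2T^2(1-10\gamma)$ [6] gives exactly (1.5). Conversely, (4.1) and the known $\tau_\Pi$ give $\lambda_1T/\eta=(1+215\gamma)/2\pi$, as in [7]. None of these values was used in Sec. 3.

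**Infinite coupling.** At $\gamma=0$, (4.2) and (4.3) agree with the third order results of [10]. This tests the treatment of backreaction in Sec. 3.4.

**Linear response.** At zero momentum, the tensor channel equation derived from the unreduced action (2.1) [20] can be put in the form (3.7). In units $\pi T=1$ it has

$$
g=396y^6-216y^4-180,\qquad u=3(1-y^2)(89y^4-30y^2-5).
$$

These functions differ from (3.5). The integrals (3.8) nevertheless give the same $A_2$ and $A_3$.

**Total derivatives.** A Lagrangian that is a divergence on shell must not contribute. For example,

$$
D\cdot\left[m^2(Z\nabla\rho-2Y\nabla B)-\tfrac32m^3\nabla\rho\right]=12m^3-18m^4+3m^2(1-m)Z+(6m^2-4m)Z^2 .
$$

Adding this to $\tilde{\mathcal L}$ shifts $g$ by $-18y^4(1-y^2)$ and $u$ by three times that amount. It leaves (3.6) and (3.10) unchanged. In (3.17) it shifts $-2\beta_r$ by $-36\gamma$ and $k_4$ by $+36\gamma$, and these cancel.

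Similarly, at quartic order,

$$
\begin{aligned}
D\cdot(mZ\,E\cdot\nabla B)&=-4mZe^2-\tfrac{13}2mZP-3mYQ-\tfrac34mY^2Z-3m^2Z^2,\\
D\cdot(Y^2E\cdot\nabla B)&=-4Y^2e^2-\tfrac{11}2Y^2P+4mYQ-3mY^2Z-\tfrac34Y^4 .
\end{aligned}
$$

Using the table and $\mathcal E[Y^2P]=4$, we find that $\mathcal E$ vanishes on both.

## A. Data for computing $\tilde{\mathcal L}$

The brackets in (2.4) are:

| directions | bracket |
|---|---|
| $(+,-,1)$ and $(+,-,2)$ | $-5\mu^2+4\mu z+z^2-e^2$ |
| $(+,-,3)$ | $-5\mu^2-8\mu z+4z^2-4e^2$ |
| $(\pm,1,2)$ | $-\mu^2+8\mu z-7z^2+e^2\mp6ez$ |
| $(\pm,1,3)$ and $(\pm,2,3)$ | $-(\mu+2z)^2-2e^2\mp6ez$ |
| $(1,2,3)$ | $3\mu^2-12z^2$ |

Expanding (2.5) through order $B^4$,

$$
\begin{aligned}
\mathcal L={}&5m^4+(20m^3Z+3m^2Y^2+4m^2e^2)+(6m^2YZ-mY^3+4mYe^2)\\
&+33m^2Z^2+3mY^2Z+\tfrac98Y^4+(12mZ+3Y^2)e^2+2e^4 .
\end{aligned}
\tag{A.1}
$$

Eq. (2.3) implies

$$
\begin{aligned}
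\nabla m&=-(4m+2Z)\nabla\rho+4Y\nabla B,\\
\nabla Y&=-E\cdot\nabla\rho-\tfrac12(5Y+Z)\nabla\rho+(2m+Y-Z)\nabla B,\\
\nabla Z&=-2E\cdot\nabla B-2Z\nabla\rho+(Z-3Y)\nabla B .
\end{aligned}
$$

The Bianchi identity $\nabla^AC_{ABCD}=0$ gives

$$
D\cdot E=\tfrac32(E\cdot\nabla\rho-z\nabla\rho)-3(\mu+z)\nabla B .
$$

Combined with (2.3), this yields

$$
D\cdot(E\cdot\nabla B)=-2e^2-\tfrac12P+Q-3mZ-\tfrac34Y^2-\tfrac94YZ-\tfrac92Z^2 .
$$

The product rule then gives, through order $B^4$,

$$
\begin{aligned}
D\cdot(m^2E\cdot\nabla B)={}&-2m^2e^2-\tfrac{17}2m^2P+m^2Q-3m^3Z-\tfrac34m^2Y^2\\
&-\tfrac94m^2YZ-\tfrac92m^2Z^2-4mZP+8mYQ,\\
D\cdot(mYE\cdot\nabla B)={}&-3mYe^2-7mYP+2m^2Q-3m^2YZ-\tfrac34mY^3\\
&-\tfrac94mY^2Z-\tfrac12mZP+2mYQ,\\
D\cdot(m^2Z\nabla\rho)={}&-2m^2P+(10m^3-6m^2)Z-3m^2Y^2+m^2YZ\\
&-4m(1-m)Z^2+8mY^2Z,\\
D\cdot(m^2Y\nabla B)={}&-m^2P+2m^3Z-\tfrac{21}2m^2Y^2+\tfrac12m^2YZ-m^2Z^2+4mY^2Z,\\
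D\cdot(mY^2\nabla B)={}&-2mYP-9mY^3+4m^2YZ+mY^2Z,\\
D\cdot(m^2Z\nabla B)={}&-2m^2Q-13m^2YZ+m^2Z^2 .
\end{aligned}
$$

Add these six expressions to (A.1) with weights $2,\ \frac43,\ -10,\ 3,\ -\frac{14}3,\ \frac73$. The terms $m^2e^2$, $mYe^2$, $m^2P$, $mYP$, $m^2Q$ and $m^2Y^2$ cancel. What remains is (2.6) and (2.7).

## B. Integrals for the linear response

Let $l(y)=\ln\frac2{1+y}$. Substituting (3.5) in (3.8),

$$
2\chi_1=\int_y^1\frac{1-y^3+\gamma\left[g(1+y^3)-u(1-y^3)\right]}{y^2(1-y^2)}\,dy .
$$

The $O(\gamma)$ part of the integrand is

$$
-\frac{120}{y^2}-130-115y-495y^2-110y^3-465y^5+\frac5{1+y}.
$$

Therefore

$$
\begin{aligned}
2\chi_1={}&\frac1y-1+l+\gamma\Big[5l-120\Big(\frac1y-1\Big)-130(1-y)-\frac{115}2(1-y^2)\\
&\qquad-165(1-y^3)-\frac{55}2(1-y^4)-\frac{155}2(1-y^6)\Big].
\end{aligned}
\tag{B.1}
$$

The constant term of $\chi_1$ as $y\to0$ is $a_2$. Next,

$$
a_3=-\int_0^1\frac{y\,\chi_1\,[1-\gamma(g+u)]}{1-y^2}\,dy,\qquad g+u=-5-(1-y^2)(115+110y^2+465y^4).
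$$

The required integrals are

$$
\begin{aligned}
\int_0^1\frac{y(1-y^k)}{1-y^2}dy&=1-\ell,\ \tfrac12,\ \tfrac43-\ell,\ \tfrac34,\ \tfrac{11}{12}&&(k=1,2,3,4,6),\\
\int_0^1k\,y^{k-1}l\,dy&=\ell-\tfrac12,\ \ell-\tfrac7{12},\ \ell-\tfrac{37}{60}&&(k=2,4,6),\\
\int_0^1\frac{y\,l}{1-y^2}dy&=\tfrac12\mathrm{Li}_2(\tfrac12)-\tfrac14\ell^2=J .
\end{aligned}
\tag{B.2}
$$

They give $-2a_3=\ell+J+\gamma\left(10J+\frac{685}2\ell-\frac{2885}6\right)$, which is the value in (3.10).
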